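\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Sharp decay and self-similar asymptotics for the total variation Wasserstein gradient flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
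\maketitle

\begin{abstract}
We determine the long-time behaviour of the Wasserstein gradient flow of the total variation $J$ on $\R^d$. In every dimension, and for every initial probability measure with finite second moment, the flow approaches the uniform density on a ball of radius $(3(d+2)t)^{1/3}$, at the optimal rate $t^{-1/3}$ in $L^1$. The main step is a sharp inequality, valid on all convex domains and on the torus: the squared Wasserstein slope of $J$ is at least $(d+2)d^{-3}J^4$. We also obtain the best constant in the decay of the total variation and the uniqueness of the solution issued from a Dirac mass. The results apply to every limit of the TV-JKO scheme and to every weak solution, with no lower bound on the density.
\end{abstract}

\medskip

\textbf{MS Classification:} 35K25, 35B40, 49Q22.

\section{Introduction}\label{sec-intro}

In the denoising model of Rudin, Osher and Fatemi \cite{ROF}, total variation is balanced against an $L^2$ distance to the data. When the data are probability densities, the Wasserstein distance is a natural substitute. The resulting model and its continuous-time version were introduced by Burger, Franek and Sch\"onlieb \cite{BFS} and studied numerically in \cite{DS,BCDS}. This paper is about how fast this evolution regularizes, and about the shape to which it drives a general density.

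\smallskip

Let $\Omega$ be a nonempty open convex subset of $\R^d$, possibly unbounded, or the flat torus $\T^d$. We write $\PP_2(\Omb)$ for the probability measures on $\Omb$ with finite second moment and $W_2$ for the quadratic Wasserstein distance. If $\rho\in\PP_2(\Omb)$ has a density, also denoted by $\rho$, we set
\[
J(\rho):=\sup\Big\{\int_\Omega\rho\,\dive z\;:\;z\in C^1_c(\Omega,\R^d),\ |z|\le1\Big\},
\]
and $J(\rho):=+\infty$ otherwise. The gradient flow of $J$ is the fourth-order equation
\begin{equation}\label{pde}
\partial_t\rho=\dive(\rho\nabla p),\qquad p=-\dive\Big(\frac{\nabla\rho}{|\nabla\rho|}\Big),\qquad \rho|_{t=0}=\rho_0,
\end{equation}
with no flux through $\partial\Omega$. Its time discretization in the sense of Jordan, Kinderlehrer and Otto \cite{JKO} is the TV-JKO scheme
\begin{equation}\label{jko}
\rho^\tau_0=\rho_0,\qquad \rho^\tau_{k+1}\in\operatorname*{argmin}_{\PP_2(\Omb)}\Phi_{\tau,\rho_k^\tau},\qquad
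\Phi_{\tau,\rho}(\sigma):=J(\sigma)+\frac{W_2^2(\rho,\sigma)}{2\tau}.
\end{equation}

Carlier and Poon \cite{CP} derived the optimality conditions for \eqref{jko} (see also \cite{CDM}) and a maximum principle. They proved convergence to a weak solution of \eqref{pde} when the iterates stay bounded away from zero. They also computed the evolution of an interval on the line, whose half-length is $(\alpha_0^3+9t)^{1/3}$. Lin and Santambrogio \cite{LS} recently constructed weak solutions on $\T^d$ for data between two positive constants, and proved $J(\rho_t)\le C\min(t^{-1/3},t^{-1})$ with $C$ depending on these constants. Such a lower bound cannot hold on $\R^d$. We know of no earlier result on the long-time behaviour of general solutions there, even for $d=1$.

\smallskip

Let $\beta_R$ be the uniform probability density on the ball $B_R$ centred at $0$. We shall prove that on $\R^d$, for every $\rho_0\in\PP_2(\R^d)$ and with $R(t)=(3(d+2)t)^{1/3}$,
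\begin{gather}
J(\rho_t)\le J(\beta_{R(t)})=\frac{d}{R(t)},\label{intro1}\\
W_2(\rho_t,\beta_{R(t)})\le W_2(\rho_0,\delta_0),\qquad
\|\rho_t-\beta_{R(t)}\|_{L^1}\le C_d\,\frac{W_2(\rho_0,\delta_0)}{R(t)}.\label{intro2}
\end{gather}
The first two inequalities are equalities when $\rho_0$ is a Dirac mass, and the rate in the third is optimal. The bound $J(\rho_t)\le d/R(t)$ holds on every $\Omega$, and \eqref{intro2} holds in every convex cone. Behind these estimates lies the inequality
\begin{equation}\label{intro3}
\int_\Omega|\nabla p|^2\rho\ \ge\ \frac{d+2}{d^3}\,J(\rho)^4,\qquad p\in\partial J(\rho),
\end{equation}
which is an equality for balls. An inequality of this form, with a constant depending on the upper and lower bounds of $\rho$, is used in \cite{LS}. For \eqref{intro2} we need the exact constant.

\smallskip

Convergence to a self-similar profile is known for the thin film equation with linear mobility (Carrillo and Toscani \cite{CT}), for the quantum drift-diffusion equation (Gianazza, Savar\'e and Toscani \cite{GST}), and for a family joining the two (Matthes, McCann and Savar\'e \cite{MMS}). In these cases the energy is essentially the dissipation of a displacement convex entropy along its own Wasserstein flow, and the proofs rely on this. We have no such structure for $J$. Nor is $J$ displacement convex, as one sees by pulling apart the two halves of an interval.

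We show instead that balls maximize $\min\Phi_{\tau,\rho}$ among measures $\rho$ of given total variation. By duality this becomes a comparison between two \emph{second-order} equations of prescribed mean curvature, which we prove by doubling variables. The argument adapts Korevaar's concavity maximum principle \cite{Kor}, and the boundary is treated as in Andrews and Clutterbuck \cite{AC}. Related arguments give Brunn--Minkowski inequalities for eigenvalues \cite{CF} and convexity results for perimeter problems \cite{DG,GPS}. The quantity that we track is $1/J$, in analogy with the inverse Fisher information in Stam's inequality \cite{Stam} and with the volume to surface ratio of Dembo, Cover and Thomas \cite{DCT}.

Our results cover both weak solutions of \eqref{pde} and limits of \eqref{jko}, and the latter exist for all data. We do not prove that these two notions agree in the presence of vacuum, nor do we prove uniqueness for general data.

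\smallskip

Section \ref{sec-balls} describes the self-similar solution and estimates the distance from a density to a ball. The extremal property of balls and inequality \eqref{intro3} are proved in section \ref{sec-ineq}. In section \ref{sec-steps} we compare JKO steps with those of a ball. Section \ref{sec-conv} contains the continuous-time result, Theorem \ref{main}.

\section{The example of balls}\label{sec-balls}

We use throughout the notation
\[
m:=\frac d{d+2},\qquad M(\rho):=\int|x|^2\dd\rho,\qquad \RR(\rho):=\frac d{J(\rho)}\in[0,+\infty].
\]
On the torus, distances are geodesic distances and conditions on moments or on the boundary are void. For $\rho\in\BV(\Omega)\cap L^2(\Omega)$, we denote by $\partial J(\rho)$ the set of $p\in L^2(\Omega)$ such that $\int_\Omega p\sigma\le J(\sigma)$ for all $\sigma\in\BV(\Omega)\cap L^2(\Omega)$, with equality for $\sigma=\rho$. We first record a compactness property.

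\begin{lem}\label{compact}
Let $\Omega_n$ be a nondecreasing sequence of open convex sets with union $\Omega$. Let $\sigma_n$ be probability densities on $\Omega_n$, extended by $0$, such that $M(\sigma_n)$ and the total variations $J_{\Omega_n}(\sigma_n)$ in $\Omega_n$ are bounded. Then, along a subsequence, $\sigma_n$ converges in $L^1(\Omega)$ to a probability density $\sigma$ with $J(\sigma)\le\liminf_nJ_{\Omega_n}(\sigma_n)$.
\end{lem}

\begin{proof}
By local compactness and lower semicontinuity in $\BV$, it suffices to prove tightness in the open set $\Omega$. Assume $0\in\Omega_1$, and let $U=\Omega_n\cap B_L$ and $\lambda\in(0,1)$. Integration along rays, first for smooth functions and then by approximation, gives
\[
\int_U|\sigma_n(x)-\sigma_n(\lambda x)|\dd x\le L(1-\lambda)\lambda^{-d}J_{\Omega_n}(\sigma_n).
\]
Hence $\int_{\lambda U}\sigma_n\ge\lambda^d\int_U\sigma_n-L(1-\lambda)J_{\Omega_n}(\sigma_n)$. The set $\lambda U$ lies in the compact subset $\lambda(\Omb\cap\overline B_L)$ of $\Omega$. We conclude by taking $L$ large and then $\lambda$ close to $1$.
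\end{proof}

With $\Omega_n=\Omega$ (the case of the torus is standard), this shows that $J$ is narrowly lower semicontinuous on $W_2$-bounded sets and that each step of \eqref{jko} has a solution. Any choice of minimizers is allowed in what follows.

\subsection{The self-similar solution}\label{subsec-self}

We call $\Omega$ a \emph{cone} if it is an open convex set with $\lambda\Omega=\Omega$ for all $\lambda>0$. The main example is $\R^d$. In a cone, $\beta_R$ stands for the uniform probability density on $B_R\cap\Omega$, and $\beta_0:=\delta_0$. Then
\[
\RR(\beta_R)=R,\qquad M(\beta_R)=mR^2 .
\]
For $|x|\le R$, set
\begin{equation}\label{zeta}
\zeta_R(x):=\frac x{2R}\Big(3-\frac{|x|^2}{R^2}\Big),\qquad
q_R(x):=\dive\zeta_R(x)=\frac{3d}{2R}-\frac{(d+2)|x|^2}{2R^3},
\end{equation}
and note that
\begin{equation}\label{zetaone}
1-|\zeta_R(x)|=\frac12\Big(1-\frac{|x|}R\Big)^2\Big(2+\frac{|x|}R\Big).
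\end{equation}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac32]$ and to $0$ on $[2,\infty)$, and extend $\zeta_R$ by $\chi(|x|/R)\,x/|x|$ outside $B_R$. The extended field is $C^{1,1}$, bounded by $1$ and tangent to $\partial\Omega$. Since $\int q_R\beta_R=d/R$, its divergence $p_R$ belongs to $\partial J(\beta_R)$. In $B_R$ we have $-\nabla p_R=(d+2)x/R^3$. Therefore $\beta_{R(t)}$ solves \eqref{pde} when $R'=(d+2)/R^2$, that is, when
\begin{equation}\label{Rt}
R(t)=\big(R_0^3+3(d+2)t\big)^{1/3}.
\end{equation}
For $d=1$ this is the solution found in \cite{CP}.

\subsection{Distance to a ball}

If the total variation of a density is at most that of a ball, then the excess of its second moment controls its distance to the ball.

\begin{prop}\label{static}
Let $\Omega$ be a cone, $R>0$ and $\rho\in\PP_2(\Omb)$ with $J(\rho)\le d/R$. Then $M(\rho)\ge mR^2$ and
\[
W_2^2(\rho,\beta_R)\le M(\rho)-mR^2,\qquad
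\|\rho-\beta_R\|_{L^1}\le\frac{C_d}R\big(M(\rho)-mR^2\big)^{1/2},
\]
where $C_d$ depends only on $d$.
\end{prop}

\begin{proof}
By scaling we take $R=1$. Set $E_l=\{\rho>l\}$ for $l>0$. The measure $\omega(\mathrm dl)=|E_l|\dd l$ is a probability measure, and $\rho=\int\rho^l\,\omega(\mathrm dl)$, where $\rho^l$ is the uniform probability density on $E_l$. Define $r_l$ by $|B_{r_l}\cap\Omega|=|E_l|$. The isoperimetric inequality in convex cones \cite{LP} says that the perimeter of $E_l$ in $\Omega$ is at least $d|E_l|/r_l$. The coarea formula then gives
\begin{equation}\label{harm}
\int r_l^{-1}\,\omega(\mathrm dl)\le1,\qquad\text{hence}\qquad\int r_l\,\omega(\mathrm dl)\ge1.
\end{equation}

Let $T$ be the optimal map from $\beta_1$ to $\rho^l$, so that $\det DT=r_l^d$ a.e.\ in $B_1\cap\Omega$. For $\eps>0$, the measure $(\id+\eps T)_\#\beta_1$ is carried by $\Omb$. By McCann's change of variables formula \cite{McC} and the concavity of $\det^{1/d}$, its density is at most $|B_{1+\eps r_l}\cap\Omega|^{-1}$. Its second moment is thus at least $m(1+\eps r_l)^2$. Letting $\eps\to0$ we get $\int x\cdot T\dd\beta_1\ge mr_l$, that is,
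\[
W_2^2(\rho^l,\beta_1)\le M(\rho^l)+m-2mr_l .
\]
The first inequality follows from \eqref{harm} and the convexity of $W_2^2(\cdot,\beta_1)$.

For the second, let $\alpha_l=|E_l\setminus B_{r_l}|/|E_l|\in[0,1]$. Given $r_l$ and $\alpha_l$, the moment $M(\rho^l)$ is smallest when $E_l$ differs from $B_{r_l}\cap\Omega$ by two shells adjacent to $\partial B_{r_l}$. Therefore
\[
M(\rho^l)-mr_l^2\ge r_l^2\int_0^{\alpha_l}\big[(1+u)^{2/d}-(1-u)^{2/d}\big]\dd u\ge\frac2d\,r_l^2\alpha_l^2 .
\]
Since $r^2+2/r-3=(r-1)^2(r+2)/r\ge(r-1)^2$, we deduce from \eqref{harm} that
\[
M(\rho)-m\ge\int\Big[m(r_l-1)^2+\frac2d\,r_l^2\alpha_l^2\Big]\omega(\mathrm dl).
\]
On the other hand,
\[
\|\rho^l-\beta_1\|_{L^1}\le2\alpha_l+\|\beta_{r_l}-\beta_1\|_{L^1}\le2\alpha_l+2d|r_l-1|\le2r_l\alpha_l+2(d+1)|r_l-1|.
\]
We integrate against $\omega$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{An extremal property of balls}\label{sec-ineq}

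For $R\ge0$ and $\tau>0$, set
\begin{equation}\label{defh}
h_\tau(R):=\min_{s\ge0}\Big\{\frac d{R+s}+\frac{ms^2}{2\tau}\Big\}.
\end{equation}
The minimum is attained at the positive root of $s(R+s)^2=(d+2)\tau$. In a cone, $h_\tau(R)$ is exactly $\min\Phi_{\tau,\beta_R}$. Indeed, the competitor $\beta_{R+s}$ gives one inequality. Conversely, Proposition \ref{static} gives $\sqrt m\,\RR(\sigma)\le M(\sigma)^{1/2}\le\sqrt m\,R+W_2(\beta_R,\sigma)$ for every $\sigma$. Our goal in this section is to prove that $\min\Phi_{\tau,\rho}\le h_\tau(R)$ whenever $\RR(\rho)\ge R$, on any $\Omega$.

\subsection{Comparison for a regularized ROF problem}\label{subsec-comp}

We call $\Omega$ \emph{regular} if it is the torus, or a bounded smooth convex set whose outer normal $\nu$ satisfies
\begin{equation}\label{strict}
(x'-x)\cdot\nu(x)<0\qquad\text{for all }x\in\partial\Omega,\ x'\in\Omb\setminus\{x\}.
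\end{equation}
Every open convex set is an increasing union of regular ones. In this subsection $\Omega$ is regular, and functions on the torus are viewed as periodic functions on $\R^d$. For $\delta>0$ we put
\[
A(\xi):=\frac{\xi}{\sqrt{\delta^2+|\xi|^2}} .
\]
The matrix $DA(\xi)=DA(-\xi)$ is symmetric and positive definite. The next lemma is classical, and we include a proof for convenience.

\begin{lem}\label{resolvent}
For $\lambda>0$ and $f\in C^\infty(\Omb)$ there is $v\in C^\infty(\Omb)$ such that
\begin{equation}\label{rof}
v-\lambda\dive A(\nabla v)=f\ \text{ in }\Omb,\qquad\partial_\nu v=0\ \text{ on }\partial\Omega,
\end{equation}
and $\Lip(v)\le K:=\Lip(f)+1$.
\end{lem}

\begin{proof}
Let $\Psi(\xi)=\sqrt{\delta^2+|\xi|^2}+k(|\xi|)$, where $k$ is smooth and convex, $k=0$ on $[0,K]$ and $k''=1$ on $[K+1,\infty)$. The eigenvalues of $D^2\Psi$ lie between two positive constants. The minimizer $v$ of $\int_\Omega\lambda\Psi(\nabla v)+\frac12(v-f)^2$ in $H^1(\Omega)$ is bounded, by truncation. It is then smooth up to the boundary, by the regularity theory of uniformly elliptic equations with conormal boundary condition \cite{LU,Lie}. As $\Psi$ is radial, $v$ solves \eqref{rof} with $\nabla\Psi$ in place of $A$.

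It remains to show that $\Lip(v)\le K$, since then $\nabla\Psi(\nabla v)=A(\nabla v)$. If not, $v(x)-v(x')-K|x-x'|$ has a positive maximum at some $x\ne x'$. Neither point lies on $\partial\Omega$, because by \eqref{strict} the outer normal derivative in that variable would be negative. So $\nabla v(x)=\nabla v(x')$, and translating both points gives $D^2v(x)\le D^2v(x')$. The equation yields $v(x)-v(x')\le f(x)-f(x')\le K|x-x'|$, a contradiction.
\end{proof}

Let $\mathcal Z$ be the set of $z\in C^\infty(\Omb,\R^d)$ with $|z|\le1$ and $z\cdot\nu=0$ on $\partial\Omega$. Then
\begin{equation}\label{dualJ}
J(\sigma)=\sup_{z\in\mathcal Z}\int_{\Omb}\dive z\dd\sigma\qquad\text{for all }\sigma\in\PP_2(\Omb).
\end{equation}
For $\sigma\in\BV(\Omega)$ this follows from the Gauss--Green formula. Conversely, suppose that the supremum is finite. Then the restriction of $\sigma$ to $\Omega$ has a $\BV$ density. Take $g\in C_c^\infty([0,1))$ with $g(0)=0$ and $g'(0)=1$, and let $\eta=\dist(\cdot,\partial\Omega)$. The fields $\sqrt\eps\,g(\eta/\eps)\nabla\eta$ tend uniformly to $0$, vanish on $\partial\Omega$, and have divergence $\eps^{-1/2}$ there. This forces $\sigma(\partial\Omega)=0$.

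The following lemma is the central step.

\begin{lem}\label{key}
Let $\theta\in(0,1)$, $s>0$, $z\in\mathcal Z$ and $p=\dive z$. Suppose that $a\in C^\infty(\Omb)$ satisfies
\begin{equation}\label{hyp}
a(x)+(1-\theta)^2q_s(x'-x)\le p(x')\qquad\text{for all }x,x'\in\Omb\text{ with }|x'-x|<s,
\end{equation}
where $q_s$ is given by \eqref{zeta}. Then $\int a\dd\rho\le\theta^2J(\rho)$ for every $\rho\in\PP_2(\Omb)$.
\end{lem}

\begin{proof}
Fix $\delta>0$. Lemma \ref{resolvent} provides solutions $u,w$ of the Neumann problems
\[
u-\theta^2\dive A(\nabla u)=a,\qquad w-\dive A(\nabla w)=p .
\]
We claim that $u\le w$. Let $\psi$ be the smooth radial function on $B_s$ defined by
\[
\psi(0)=0,\qquad\nabla\psi=\frac{\delta\,\zeta_s}{\sqrt{1-|\zeta_s|^2}} .
\]
Then $\psi\ge0$ and $A(\nabla\psi)=\zeta_s$, so that $\dive A(\nabla\psi)=q_s$. By \eqref{zetaone}, $\psi(y)\to+\infty$ as $|y|\to s$. Consequently
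\[
\Theta(x,x'):=u(x)-w(x')-\psi(x'-x),\qquad x,x'\in\Omb,\ |x'-x|<s,
\]
attains its maximum at some point $(x,x')$. Put $y=x'-x$.

If $y\ne0$, then $\nabla\psi(y)$ is a positive multiple of $y$. In that case neither $x$ nor $x'$ is on $\partial\Omega$: by \eqref{strict} and the Neumann conditions, the corresponding outer normal derivative of $\Theta$ would be negative. So either both points are interior, or $x=x'\in\partial\Omega$. In the second case the normal derivatives of $\Theta$ vanish because $\nabla\psi(0)=0$, and the tangential ones vanish by maximality. In both cases,
\begin{equation}\label{samegrad}
\nabla u(x)=\nabla w(x')=-\nabla\psi(y)=:\xi .
\end{equation}
We now move the two points at different speeds. The function $t\mapsto\Theta(x+t\theta e,x'+te)$ is defined for small $t\ge0$, for every $e\in\R^d$ in the first case and whenever $e\cdot\nu(x)<0$ in the second. It is maximal at $t=0$, where its derivative vanishes, so its second derivative there is nonpositive. A quadratic form which is nonpositive on an open half-space is nonpositive everywhere. Hence
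\[
\theta^2D^2u(x)-D^2w(x')-(1-\theta)^2D^2\psi(y)\le0 .
\]
We multiply by $DA(\xi)$ and take the trace. Thanks to \eqref{samegrad} and the three equations, this gives
\[
(u-a)(x)-(w-p)(x')-(1-\theta)^2q_s(y)\le0 .
\]
By \eqref{hyp} we get $u(x)\le w(x')$, so $\max\Theta\le0$. Evaluating $\Theta$ on the diagonal proves the claim.

Since $-A(\nabla u)\in\mathcal Z$, it follows from \eqref{dualJ} that
\[
\int a\dd\rho=\int u\dd\rho-\theta^2\int\dive A(\nabla u)\dd\rho\le\max w+\theta^2J(\rho).
\]
Finally, we test the equation for $w$ with $w$:
\[
\int_\Omega w^2+\int_\Omega A(\nabla w)\cdot\nabla w=-\int_\Omega z\cdot\nabla w\le\int_\Omega|\nabla w| .
\]
As $A(\xi)\cdot\xi\ge|\xi|-\delta$, we obtain $\int_\Omega w^2\le\delta|\Omega|$. The Lipschitz constant of $w$ is bounded independently of $\delta$, so $w\to0$ uniformly as $\delta\to0$.
\end{proof}

\subsection{The value of a JKO step}

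From now on $\Omega$ is again an arbitrary open convex set or the torus.

\begin{thm}\label{envelope}
Let $\tau>0$, $R\in[0,\infty)$ and $\rho\in\PP_2(\Omb)$ with $\RR(\rho)\ge R$. There exists $\sigma\in\PP_2(\Omb)$ such that
\begin{equation}\label{env}
J(\sigma)+\frac{W_2^2(\rho,\sigma)}{2\tau}\le h_\tau(R).
\end{equation}
If $R>0$ and $\rho\in L^\infty(\Omega)$, one can choose $\sigma\le\|\rho\|_{L^\infty}$.
\end{thm}

\begin{proof}
Assume first that $\Omega$ is regular and $R>0$. Let $\Gamma$ be the compact convex set of probability measures on $\Omb\times\Omb$ with first marginal $\rho$. By \eqref{dualJ} and the minimax theorem \cite{Sion},
\begin{align*}
\min\Phi_{\tau,\rho}&=\min_{\gamma\in\Gamma}\ \sup_{z\in\mathcal Z}\int\Big[\dive z(x')+\frac{\dist(x,x')^2}{2\tau}\Big]\dd\gamma(x,x')=\sup_{z\in\mathcal Z}\int Q_z\dd\rho,
\end{align*}
where
\[
Q_z(x):=\min_{x'\in\Omb}\Big[\dive z(x')+\frac{\dist(x,x')^2}{2\tau}\Big]
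\]
is a continuous function. Let $s>0$ solve $s(R+s)^2=(d+2)\tau$, and take $\theta=R/(R+s)$. With this choice,
\[
(1-\theta)^2q_s(y)=c-\frac{|y|^2}{2\tau},\qquad c:=\frac{3ds}{2(R+s)^2}.
\]
Thus every smooth $a\le Q_z-c$ satisfies \eqref{hyp}. We approximate $Q_z-c$ uniformly by such functions and apply Lemma \ref{key}:
\[
\int Q_z\dd\rho\le\theta^2\frac dR+c=\frac d{R+s}+\frac{ds}{2(R+s)^2}=\frac d{R+s}+\frac{ms^2}{2\tau}=h_\tau(R).
\]
So a minimizer of $\Phi_{\tau,\rho}$ satisfies \eqref{env}. If $\rho$ is bounded, the maximum principle \cite[Theorem 4.2]{CP} provides a minimizer bounded by $\|\rho\|_{L^\infty}$. (Its proof, by projection onto $\{\sigma\le\|\rho\|_{L^\infty}\}$ and the $\BV$ estimate of \cite{DMSV}, also applies on the torus; see \cite[Section 4.1.2]{LS}.)

Next let $\Omega$ be any open convex set, still with $R>0$. Write $\Omega$ as an increasing union of regular sets $\Omega_n$. Put $c_n=\int_{\Omega_n}\rho$, and let $\rho_n$ be the restriction of $\rho/c_n$ to $\Omega_n$. Then $c_n\to1$, $W_2(\rho_n,\rho)\to0$ and $J_{\Omega_n}(\rho_n)\le d/(c_nR)$. The first step gives densities $\sigma_n$ on $\Omega_n$ with
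\[
J_{\Omega_n}(\sigma_n)+\frac{W_2^2(\rho_n,\sigma_n)}{2\tau}\le h_\tau(c_nR),\qquad \|\sigma_n\|_{L^\infty}\le\frac{\|\rho\|_{L^\infty}}{c_n}.
\]
We pass to the limit using Lemma \ref{compact} and the narrow lower semicontinuity of $W_2$.

If $R=0$, we approximate $\rho$ in $W_2$ by $\BV$ densities. Each of them satisfies \eqref{env} for some positive radius, hence also with the larger right-hand side $h_\tau(0)$. We pass to the limit in the same way.
\end{proof}

\subsection{The sharp slope inequality}

The metric slope of $J$ at a point $\rho$ where $J$ is finite is
\[
|\partial J|(\rho):=\limsup_{W_2(\sigma,\rho)\to0}\frac{(J(\rho)-J(\sigma))_+}{W_2(\rho,\sigma)} .
\]

\begin{thm}\label{slope}
For every $\rho\in\PP_2(\Omb)$ with $J(\rho)<\infty$,
\begin{equation}\label{slope1}
|\partial J|^2(\rho)\ge\frac{d+2}{d^3}\,J(\rho)^4 .
\end{equation}
If moreover $\rho\in L^\infty(\Omega)$ and $p\in\partial J(\rho)\cap H^1(\Omega)$, then
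\begin{equation}\label{slope2}
\int_\Omega|\nabla p|^2\rho\ge\frac{d+2}{d^3}\,J(\rho)^4 .
\end{equation}
In a cone, both are equalities for $\rho=\beta_R$ and $p=p_R$.
\end{thm}

\begin{proof}
We may assume that $R=\RR(\rho)$ is finite. Let $\sigma_\tau$ be given by Theorem \ref{envelope}, and set $W_\tau=W_2(\rho,\sigma_\tau)$. Since $h_\tau(R)\le d/R$, we have $W_\tau\to0$ as $\tau\to0$. The choice $s=(d+2)\tau/R^2$ in \eqref{defh} gives
\[
J(\rho)-J(\sigma_\tau)-\frac{W_\tau^2}{2\tau}\ge\frac{d(d+2)}{2R^4}\,\tau+o(\tau).
\]
Suppose that $L\in[0,\infty)$ satisfies
\begin{equation}\label{defL}
J(\rho)-J(\sigma_\tau)\le(L+o(1))W_\tau .
\end{equation}
By Young's inequality the left-hand side of the previous display is at most $(L+o(1))^2\tau/2$. Therefore $L^2\ge d(d+2)R^{-4}=(d+2)d^{-3}J(\rho)^4$. Taking $L=|\partial J|(\rho)$, when this is finite, proves \eqref{slope1}.

For \eqref{slope2} we choose $\sigma_\tau\le\|\rho\|_{L^\infty}$. The geodesic $(\mu^\tau_t)_{t\in[0,1]}$ from $\rho$ to $\sigma_\tau$ obeys the same bound \cite{McC}. We have
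\[
J(\rho)-J(\sigma_\tau)\le\int_\Omega p\,(\rho-\sigma_\tau)\le W_\tau\int_0^1\Big(\int_\Omega|\nabla p|^2\mu^\tau_t\Big)^{1/2}\dd t .
\]
For $p\in C_c^\infty(\Omb)$ the second inequality comes from differentiating along the geodesic. It extends to $H^1(\Omega)$ by density, because all the measures involved are bounded. For each $t$, $\mu_t^\tau\to\rho$ weakly-$*$ in $L^\infty$ as $\tau\to0$. So \eqref{defL} holds with $L^2=\int_\Omega|\nabla p|^2\rho$.

Finally, $\int|\nabla p_R|^2\beta_R=d(d+2)R^{-4}$. The bound $\RR(\sigma)\le R+W_2(\beta_R,\sigma)/\sqrt m$, noted after \eqref{defh}, shows that $|\partial J|^2(\beta_R)\le d(d+2)R^{-4}$.
\end{proof}

\section{Comparison of JKO steps with balls}\label{sec-steps}

\begin{prop}\label{step}
Let $\rho\in\PP_2(\Omb)$ and let $\sigma$ minimize $\Phi_{\tau,\rho}$. If $J(\sigma)>0$, then
\begin{equation}\label{onestep}
\RR(\sigma)-\RR(\rho)\ \ge\ \frac{W_2(\rho,\sigma)}{\sqrt m}\ \ge\ \frac{(d+2)\tau}{\RR(\sigma)^2}.
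\end{equation}
If $\Omega$ is a cone, then also
\begin{equation}\label{moment}
M(\sigma)=M(\rho)+2\tau J(\sigma)-W_2^2(\rho,\sigma).
\end{equation}
\end{prop}

\begin{proof}
Since $J(\sigma)\le J(\rho)$, the radius $R=\RR(\rho)$ is finite. We apply Theorem \ref{envelope} and take $s=W_2(\rho,\sigma)/\sqrt m$ in \eqref{defh}. The transport terms cancel, leaving $J(\sigma)\le d/(R+s)$. This is the first inequality in \eqref{onestep}. Minimality of $\sigma$ and the triangle inequality give $|\partial J|(\sigma)\le W_2(\rho,\sigma)/\tau$, so the second one follows from \eqref{slope1}.

In a cone, let $\gamma$ be an optimal plan from $\rho$ to $\sigma$. Comparing $\sigma$ with its dilates, we see that
\[
\lambda\mapsto\frac{J(\sigma)}\lambda+\frac1{2\tau}\int|\lambda x'-x|^2\dd\gamma(x,x')
\]
is minimal at $\lambda=1$. Hence $\int(x'-x)\cdot x'\dd\gamma=\tau J(\sigma)$, which is \eqref{moment}.
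\end{proof}

Given $R_0\ge0$, let $r_0=R_0$ and define $r_k>r_{k-1}$ by
\begin{equation}\label{rk}
r_k^2(r_k-r_{k-1})=(d+2)\tau=:\eps^3 .
\end{equation}
These are the radii of the JKO iterates of a ball. For $d=1$ the recursion appears in \cite[Section 2.1]{CP}.

\begin{thm}\label{discrete}
Let $\rho_0\in\PP_2(\Omb)$ and $R_0\in[0,\infty)$ with $R_0\le\RR(\rho_0)$, and let $R(t)$ be given by \eqref{Rt}. Every solution of \eqref{jko} satisfies, for $k\ge1$,
\begin{equation}\label{disc1}
J(\rho_k^\tau)\le\frac d{r_k},\qquad\text{where}\quad r_k\ge\eps k^{1/3},\quad 0\le R(k\tau)^3-r_k^3\le12\eps^2r_k .
\end{equation}
If $\Omega$ is a cone, then
\begin{equation}\label{disc2}
M(\rho^\tau_k)-mr_k^2\le M(\rho_0)-mR_0^2+4\eps^2 .
\end{equation}
\end{thm}

\begin{proof}
The function $F(r)=r-\eps^3/r^2$ is increasing on $(0,+\infty]$. We have $F(r_k)=r_{k-1}$, while $F(\RR(\rho_k^\tau))\ge\RR(\rho^\tau_{k-1})$ by \eqref{onestep} (trivially so if $J(\rho_k^\tau)=0$). By induction, $\RR(\rho^\tau_k)\ge r_k$.

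Put $s_j=r_j-r_{j-1}\le r_j$. Since $r_j^3-r_{j-1}^3\ge r_j^2s_j=\eps^3$, we get $r_j\ge\eps j^{1/3}$. Hence $s_j\le\eps j^{-2/3}$ and $\sum_js_j^2\le4\eps^2$. Moreover
\[
3\eps^3-3r_js_j^2\le r_j^3-r_{j-1}^3\le3\eps^3 ,
\]
and summation over $j\le k$ completes the proof of \eqref{disc1}. In a cone, \eqref{moment} gives
\[
M(\rho_j^\tau)-M(\rho^\tau_{j-1})\le\frac{2\tau d}{r_j}=2mr_js_j=m(r_j^2-r_{j-1}^2)+ms_j^2 .
\]
Summing again yields \eqref{disc2}.
\end{proof}

Combined with Proposition \ref{static}, this shows that in a cone $\|\rho^\tau_k-\beta_{r_k}\|_{L^1}=O(k^{-1/3})$ for every fixed time step.

\section{Convergence to the self-similar solution}\label{sec-conv}

\subsection{Limits of the scheme and weak solutions}

Set $\rho^\tau(t):=\rho^\tau_{\lceil t/\tau\rceil}$. A curve $(\rho_t)_{t\ge0}$ is a \emph{limit of the TV-JKO scheme} if, for some sequence $\tau_n\to0$, $\rho^{\tau_n}(t)$ converges narrowly to $\rho_t$ for every $t\ge0$. These are the generalized minimizing movements of \cite{AGS}.

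\begin{prop}\label{exist}
For every $\rho_0\in\PP_2(\Omb)$ the TV-JKO scheme has at least one limit. Every limit satisfies $W_2(\rho_s,\rho_t)\le C|t-s|^{1/3}$, with $C$ depending only on $d$.
\end{prop}

\begin{proof}
Theorem \ref{envelope} with $R=0$ and $s=\eps$ gives $W_2^2(\rho_0,\rho_1^\tau)\le3m\eps^2$. For $1\le k\le l\le2k$, the minimality of the iterates and \eqref{disc1} give
\[
W_2^2(\rho^\tau_k,\rho^\tau_l)\le k\sum_{j=k+1}^lW_2^2(\rho^\tau_{j-1},\rho^\tau_j)\le2k\tau J(\rho_k^\tau)\le2m\eps^2k^{2/3}.
\]
Summing over dyadic blocks, we obtain $W_2(\rho_0,\rho_l^\tau)\le C(l\tau)^{1/3}$. Any iterate can serve as initial datum, so $W_2(\rho^\tau_k,\rho^\tau_l)\le C(|l-k|\tau)^{1/3}$ for all $k,l$. Bounded sets for $W_2$ are narrowly relatively compact and $W_2$ is narrowly lower semicontinuous. We conclude by the Arzel\`a--Ascoli theorem in the form of \cite[Proposition 3.3.1]{AGS}.
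\end{proof}

The next definition is that of \cite{CP,LS}, except that we impose the bounds only away from $t=0$, so as to allow measures as initial data.

\begin{defi}\label{weak}
Let $T\in(0,\infty]$. A weak solution of \eqref{pde} on $[0,T)$ is a continuous curve $\rho:[0,T)\to(\PP_2(\Omb),W_2)$ starting at $\rho_0$, with $\rho\in L^\infty_{\rm loc}((0,T),\BV(\Omega)\cap L^\infty(\Omega))$ and $J(\rho_t)\le J(\rho_0)$ for a.e.\ $t$, for which there is $p\in L^2_{\rm loc}((0,T),H^1(\Omega))$ such that $p_t\in\partial J(\rho_t)$ for a.e.\ $t$ and
\[
\int_0^T\!\!\int_\Omega\rho\,(\partial_t\phi-\nabla p\cdot\nabla\phi)\dd x\dd t=0\qquad\text{for all }\phi\in C_c^\infty((0,T)\times\Omb).
\]
\end{defi}

\begin{lem}\label{identities}
For a weak solution, $t\mapsto J(\rho_t)$ coincides a.e.\ with a locally absolutely continuous function $E$ on $(0,T)$, and $E'=-\int_\Omega|\nabla p|^2\rho$. If $\Omega$ is a cone, then $M(\rho_t)=M(\rho_0)+2\int_0^tE$.
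\end{lem}

\begin{proof}
The flux $j=\rho\nabla p$ belongs to $L^2_{\rm loc}((0,T),L^2)$. By continuity in time and density,
\begin{equation}\label{tested}
\int_\Omega\phi\,(\rho_t-\rho_s)=-\int_s^t\!\!\int_\Omega j\cdot\nabla\phi\qquad\text{for }0<s<t<T,\ \phi\in H^1(\Omega).
\end{equation}
Set $j^h_t=h^{-1}\int_t^{t+h}j$. Using $p_t\in\partial J(\rho_t)$ and $p_{t+h}\in\partial J(\rho_{t+h})$, we get for a.e.\ $t$
\[
-\int_\Omega\nabla p_t\cdot j^h_t\le\frac{J(\rho_{t+h})-J(\rho_t)}h\le-\int_\Omega\nabla p_{t+h}\cdot j_t^h .
\]
As $h\to0$, both bounds converge in $L^1_{\rm loc}(0,T)$ to $-\int_\Omega|\nabla p|^2\rho$. This proves the first assertion.

Let $\Omega$ be a cone. For a.e.\ $t$, testing $p_t\in\partial J(\rho_t)$ against the dilates of $\rho_t$ gives
\[
\int_\Omega p_t(\lambda x)\rho_t(x)\dd x\le\frac{J(\rho_t)}\lambda\qquad\text{for all }\lambda>0,
\]
with equality at $\lambda=1$. The left-hand side is $C^1$ in $\lambda$, because $p_t\in H^1$ and $(1+|x|)\rho_t\in L^2$. Differentiating at $\lambda=1$, we find $\int_\Omega x\cdot j_t=-J(\rho_t)$. Now take $\phi=|x|^2\chi(|x|/n)$ in \eqref{tested}. Since $|\nabla\phi|\le C|x|$ and $|x||j|$ is integrable on $(s,t)\times\Omega$, we may let $n\to\infty$ and obtain $M(\rho_t)-M(\rho_s)=2\int_s^tE$. It remains to let $s\to0$.
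\end{proof}

\begin{rem}
The condition $J(\rho_t)\le J(\rho_0)$ in Definition \ref{weak} is void if $\rho_0\notin\BV$. It is automatic if the bounds on $\rho$ and $p$ hold up to $t=0$, as they do in \cite{CP}. In that case \eqref{tested} gives $J(\rho_t)-J(\rho_0)\le C\sqrt t\,\|\nabla p_t\|_{L^2}$ for a.e.\ $t$. The essential lower limit of the right-hand side at $t=0$ is zero, and $E$ is nonincreasing.
\end{rem}

\subsection{Sharp decay and asymptotic profile}

\begin{thm}\label{main}
Let $\Omega$ be an open convex subset of $\R^d$ or the torus, and let $\rho_0\in\PP_2(\Omb)$. Choose any finite $R_0$ with $0\le R_0\le d/J(\rho_0)$, and set
\[
R(t)=\big(R_0^3+3(d+2)t\big)^{1/3}.
\]
Let $\rho$ be a limit of the TV-JKO scheme or a weak solution of \eqref{pde}. Then, at every time $t>0$ at which it is defined,
\begin{equation}\label{main1}
J(\rho_t)\le\frac d{R(t)} .
\end{equation}
If $\Omega=\R^d$, or more generally if $\Omega$ is a cone, then $\Delta_0:=M(\rho_0)-mR_0^2$ is nonnegative and
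\begin{gather}
W_2(\rho_t,\beta_{R(t)})\le\sqrt{\Delta_0},\qquad
\|\rho_t-\beta_{R(t)}\|_{L^1}\le C_d\,\frac{\sqrt{\Delta_0}}{R(t)},\label{main2}\\
J(\rho_t)\ge\frac{d}{\sqrt{R(t)^2+\Delta_0/m}} .\label{main3}
\end{gather}
\end{thm}

\begin{proof}
We first prove \eqref{main1} and, in a cone, the bound
\begin{equation}\label{mainM}
M(\rho_t)-mR(t)^2\le\Delta_0 .
\end{equation}
For a limit of the scheme, we use Theorem \ref{discrete} with $k=\lceil t/\tau\rceil$. As $\tau\to0$ we have $\eps\to0$ and $r_k\to R(t)$. Both inequalities follow from the lower semicontinuity of $J$ and $M$.

For a weak solution, Lemma \ref{identities} and \eqref{slope2} give $E'\le-(d+2)d^{-3}E^4$. Thus $\big((d/E)^3\big)'\ge3(d+2)$ as long as $E>0$. Since $E\le J(\rho_0)$, we deduce that $E(t)\le d/R(t)$. This is \eqref{main1} for a.e.\ $t$, hence for every $t$ by lower semicontinuity. In a cone, $(mR^2)'=2d/R\ge2E$, so \eqref{mainM} follows from Lemma \ref{identities}.

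Proposition \ref{static}, applied with $R=R(t)$, turns \eqref{main1} and \eqref{mainM} into $\Delta_0\ge0$ and \eqref{main2}. Applied with $R=\RR(\rho_t)$, it gives $m\RR(\rho_t)^2\le M(\rho_t)$, and \eqref{main3} follows from \eqref{mainM}.
\end{proof}

The choice $R_0=0$ gives \eqref{intro1} and \eqref{intro2}. When $\Delta_0$ vanishes, we get uniqueness.

\begin{coro}\label{unique}
Let $\Omega$ be a cone.
\begin{enumerate}
\item For $R_0\ge0$, the curve $\beta_{R(t)}$ is the only weak solution, and the only limit of the TV-JKO scheme, starting from $\beta_{R_0}$. This includes $\beta_0=\delta_0$.
\item If a weak solution on $[0,\infty)$, or a limit of the scheme, has the form $\rho_t=(\lambda(t)\,\id)_\#\mu$ with $\lambda(t)>0$ for $t>0$, then $\mu=\beta_r$ for some $r>0$.
\end{enumerate}
\end{coro}

\begin{proof}
The first statement follows from \eqref{main2} with $\Delta_0=0$, existence being given by section \ref{subsec-self} and Proposition \ref{exist}. For the second, \eqref{main2} shows that $\beta_{R(t)/\lambda(t)}\to\mu$ in $L^1$ as $t\to\infty$. Since $\mu$ is a probability density, the radii $R(t)/\lambda(t)$ stay in a compact subset of $(0,\infty)$, and $\mu$ is a ball.
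\end{proof}

\begin{rem}
Theorem \ref{main} is sharp. On $\R^d$, the solution starting from $\delta_{x_0}$ is $\beta_{R(t)}(\cdot-x_0)$ with $R_0=0$. It gives equality in \eqref{main1} and in the Wasserstein estimate. Its $L^1$ distance to $\beta_{R(t)}$ is asymptotic to a positive multiple of $|x_0|/R(t)$. On a general $\Omega$, the same Euclidean ball is a weak solution as long as $B_{2R(t)}(x_0)$ fits inside $\Omega$. So the constant in \eqref{main1} cannot be improved on any convex domain or on the torus.
\end{rem}

\end{document}
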